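# A short proof of the Knauer–Trotter separation theorem for convex geometries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Knauer and Trotter constructed convex geometries whose VC-dimension, standard example number and fractional dimension are bounded, while their order, Boolean, local and convex dimensions are not. We prove their theorem in full, directly from the definitions. The proof uses no lattice theory, critical pairs, alternating cycles or hypergraph Ramsey theory. We also settle two of their open questions about these geometries.

## 1. Introduction

Write $[m]=\{1,\dots,m\}$, with $[0]=\emptyset$, and write $\lg$ for $\log_2$. The main theorem of Knauer and Trotter is the following.

**Theorem** ([5, Theorem 1.5]). *For $1\le k\le n-2$ there is a convex geometry $P(k,n)$ on $[n]$ such that:*

1. $\operatorname{vcdim}P(k,n)=\operatorname{se}P(k,n)=k+1$;
2. $\operatorname{fdim}P(k,n)<2^{k+1}$;
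3. *for fixed $k$, $\operatorname{bdim}P(k,n)\to\infty$ as $n\to\infty$;*
4. *for fixed $k$, $\operatorname{ldim}P(k,n)\to\infty$ as $n\to\infty$;*
5. $\dim P(1,n)=1+\lfloor\lg n\rfloor$ *and* $\dim P(k,n)\le (k+1)2^{k+2}\ln n$;
6. $\operatorname{cdim}P(k,n)=\binom{n-1}{k}$.

*In particular, for fixed $k$ the dimension tends to infinity while the standard example number is constant.*

### Previous work

The only proof of the full theorem that I know is the original one, which consists of fourteen propositions. It classifies the meet-irreducible elements, matches them with critical pairs, analyses the strict alternating cycles, and translates dimension into a problem on "distinguishing sequences". It also imports three substantial results:

- convex dimension is the width of the poset of meet-irreducibles;
- VC-dimension is the maximum down degree;
- Ramsey's theorem for triples and quadruples, used for items 3 and 4 as in [1].

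Earlier, Beagley and Morris [2] separated the chromatic and clique numbers of copoint graphs of convex geometries, as I recall with the same family. Girão and Lewis proved that the poset of 1- and 2-subsets of $[n]$ has local dimension at least $(1-o(1))\lg\lg n$ (see [6]). That gives item 4 for $k\ge2$, but not for the essential case $k=1$.

### What is new

Sections 2–4 prove the whole theorem, for the same family, without any of this machinery.

- All four upper bounds in items 2, 5 and 6 come from one observation about the chains $W\subseteq W\cup[1]\subseteq W\cup[2]\subseteq\cdots$.
- The lower bounds for dimension and Boolean dimension come from one pigeonhole lemma.
- Item 4 follows from a short recurrence, for all $k\ge1$.

Section 5, which is not needed for the theorem, shows that $\dim P(k,n)=O(k^2\log n)$ and determines $\lim_n\operatorname{fdim}P(k,n)$.

I retain three ideas from [5]: random subsets, the least-point argument for standard examples, and the transitivity of query strings, which also appears in [1]. The two lemmas in Section 4 are classical, and their proofs are included. The use of monotone subsequences to bound dimension goes back to Spencer [7].

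### Definitions

A *convex geometry* on $[n]$ is an intersection-closed family $P$ of subsets, containing $\emptyset$ and $[n]$, in which every member other than $[n]$ can be enlarged by one point to another member. We order $P$ by inclusion.

A family of linear extensions of subposets of $P$ is a *local realizer* if, whenever $A\not\subseteq B$, one of its orders contains both sets and has $A>B$. It is a *realizer* if every order contains all of $P$. The parameters are as follows.

- $\dim P$ is the least size of a realizer.
- $\operatorname{ldim}P$ is the least $r$ such that some local realizer uses each member of $P$ at most $r$ times.
- $\operatorname{fdim}P$ is the least total of nonnegative weights on the linear extensions such that, for every incomparable ordered pair $(A,B)$, the extensions with $A>B$ have total weight at least 1.
- Given $t$ arbitrary linear orders on $P$ and $A\ne B$, the *query string* $q(A,B)\in\{0,1\}^t$ records which orders have $A<B$. Then $\operatorname{bdim}P$ is the least $t$ for which the orders can be chosen so that $q(A,B)$ determines whether $A\subset B$.
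- $\operatorname{cdim}P$ is the least number of linear orders on $[n]$ such that $P$ consists exactly of the intersections of their initial segments.
- $\operatorname{vcdim}P$ is the largest size of a *shattered* set, that is, a set $K$ all of whose subsets have the form $A\cap K$ with $A\in P$.
- $\operatorname{se}P$ is the largest $d\ge2$ such that $P$ contains the *standard example* $S_d$, or 1 if there is none. Here $S_d$ has elements $A_1,\dots,A_d,B_1,\dots,B_d$, and its only strict relations are $A_u<B_v$ for $u\ne v$.

## 2. The family, and item 1

Put $B_{>i}=\{j\in B:j>i\}$, and define
$$P=P(k,n)=\{B\subseteq[n]:\ |B_{>i}|\le k\text{ for every }i\in[n]\setminus B\}.$$
It suffices to check the condition at the least missing point. So $P$ consists of the sets $[m]\cup T\subseteq[n]$ with $|T|\le k$, and is the family of [5].

The family contains $\emptyset$ and $[n]$. It is closed under intersection, since a point missing from $A\cap B$ is missing from $A$ or from $B$. Adding the least missing point to a member gives another member. Thus $P$ is a convex geometry.

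**Proof of item 1.** A shattered $d$-set gives points $x_1,\dots,x_d$ and sets $B_1,\dots,B_d\in P$ with $x_u\in B_v$ exactly when $u\ne v$. So does a copy of $S_d$, by choosing $x_u\in A_u\setminus B_u$. The points are necessarily distinct. If $x_u$ is the least, then $B_u$ misses it and contains $d-1$ larger points. Hence $d\le k+1$.

Conversely, let $K=\{2,\dots,k+2\}$. All the sets $\{1\}\cup T$ with $T\subseteq K$ belong to $P$, so $K$ is shattered. The sets $\{x\}$ and $[k+2]\setminus\{x\}$, for $x\in K$, form $S_{k+1}$. ∎

## 3. The chains $W\cup[m]$

A *test* is a pair $(i,T)$ with $i\in[n]$, $T\subseteq\{i+1,\dots,n\}$ and $|T|\le k$. A set $W\subseteq[n]$ *passes* the test if $T\subseteq W$ and $i\notin W$. The following is immediate from the definition of $P$.

**Observation.** *If $B\in P$ and $i\in[n]\setminus B$, then $(i,B_{>i})$ is a test. If $W$ passes it, then $W\cup[i-1]$ contains $B$ and misses $i$.*

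For $W\subseteq[n]$, sort the sets $A\in P$ by the least $m\ge0$ with $A\subseteq W\cup[m]$. Break ties by size, and then arbitrarily. This gives a linear extension $L_W$ of $P$. By the Observation,
$$i\in A\setminus B\ \text{ and }\ W\text{ passes }(i,B_{>i})\quad\Longrightarrow\quad A>B\text{ in }L_W.\tag{$*$}$$
In particular, if $t$ sets between them pass every test, then $\dim P\le t$.

**Convex dimension (item 6).** For each $k$-subset $W$ of $\{2,\dots,n\}$, order $[n]$ by listing $W$ first and then the other points increasingly. The initial segments are some subsets of $W$ and all the sets $W\cup[m]$. They lie in $P$, and hence so do their intersections.

Every test $(i,T)$ is passed by one of these $W$, because $T$ lies in $[n]\setminus\{1,i\}$, which has at least $k$ points. By the Observation, every $B\in P$ is therefore the intersection of the initial segments containing it. So $\operatorname{cdim}P\le\binom{n-1}{k}$.

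Conversely, a member of $P$ that properly contains such a $W$ has more than $k$ points, so it contains 1. Thus $W$ is not an intersection of larger members. In any system of orders generating $P$, it must itself be an initial segment. Each order has only one initial segment of size $k$, so $\binom{n-1}{k}$ orders are needed. ∎

**Dimension for $k=1$ (upper bound in item 5).** Let $t=1+\lfloor\lg n\rfloor$. Label each $j\in[n]$ with the $t$-digit binary expansion of $n+1-j$. Let $W_s$ be the set of points whose $s$th digit is 0.

Every label contains a 1, so every test $(i,\emptyset)$ is passed. If $i<j$, then the label of $i$ is the larger, so it has a 1 where the label of $j$ has a 0. Thus $(i,\{j\})$ is passed too, and $\dim P(1,n)\le t$. ∎

**Random sets (item 2 and the general bound in item 5).** Put each point in $W$ independently with probability $p\in(0,1)$. Each test is passed with probability at least
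$$1/c:=p^k(1-p).$$
For each $V\subsetneq[n]$, put weight $c\Pr(W=V)$ on $L_V$, adding weights if extensions coincide. The omitted set $[n]$ passes no test. So by $(*)$, every incomparable pair receives weight at least 1, while the total weight is less than $c$.

A test $(i,T)$ is determined by the nonempty set $\{i\}\cup T$ of size at most $k+1$, so there are at most $n^{k+1}$ tests. Take $t=\lceil c(k+1)\ln n\rceil$ independent copies of $W$. The probability that some test is passed by none of them is at most
$$n^{k+1}(1-1/c)^t<n^{k+1}e^{-t/c}\le1.$$
We have shown that
$$\operatorname{fdim}P<c\qquad\text{and}\qquad\dim P\le\lceil c(k+1)\ln n\rceil.\tag{$**$}$$
Taking $p=1/2$ gives $c=2^{k+1}$. Both required bounds follow, since $\lceil x\rceil\le2x$ for $x\ge1$. ∎

## 4. The lower bounds

**Lemma A** (the shift graph bound; see [3]). *Suppose the pairs $i<j$ in $[N]$ are coloured with $t$ colours so that $(i,j)$ and $(j,l)$ always have different colours. Then $N\le2^t$.*

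*Proof.* Let $C_i$ be the set of colours of the pairs starting at $i$. For $i<j$, the colour of $(i,j)$ lies in $C_i\setminus C_j$. So the $N$ sets $C_i$ are distinct. ∎

**Lemma B** (Erdős–Szekeres [4]). *A sequence of distinct numbers with no monotone subsequence longer than $m$ has at most $m^2$ terms.*

*Proof* (Seidenberg). Label each term with the lengths of the longest increasing and the longest decreasing subsequence ending there. These labels are distinct elements of $[m]^2$. ∎

For $1\le i<j\le n$ put $E_{ij}=[i-1]\cup\{j\}$, and for $i\in[n]$ put $E_{i,n+1}=[i-1]$. These sets and all singletons belong to $P(k,n)$ for every $k\ge1$.

**Dimension (lower bound in item 5, and the final assertion).** Take a realizer of size $t$. Colour each pair $i<j$ in $[n+1]$ by an order in which $\{i\}>E_{ij}$. If $(i,j)$ and $(j,l)$ had the same colour, that order would have
$$\{i\}>E_{ij}\ge\{j\}>E_{jl}\ge\{i\},$$
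which is impossible. Lemma A gives $n+1\le2^t$. Hence $\dim P(k,n)\ge1+\lfloor\lg n\rfloor$ for every $k$. ∎

**Boolean dimension (item 3).** Take $t$ orders whose query strings determine inclusion. Colour each pair $i<j$ in $[n]$ by the set of strings
$$\{q(E_{ij},E_{jl}):j<l\le n\}.$$
Suppose $(i,j)$ and $(j,l)$ have the same colour. Then $q(E_{ij},E_{jl})=q(E_{jl},E_{lm})$ for some $m>l$. By transitivity of each order, this string also equals $q(E_{ij},E_{lm})$. But $E_{ij}\not\subseteq E_{jl}$ and $E_{ij}\subsetneq E_{lm}$, a contradiction. There are at most $2^{2^t}$ colours, so Lemma A gives $n\le2^{2^{2^t}}$. ∎

**Local dimension (item 4).** Take a local realizer that uses each member of $P$ at most $r$ times. Call one of its orders *monotone on* $X\subseteq[n]$ if it contains all the singletons from $X$ and lists them in increasing or decreasing order. Let $f(s)$ be the largest size of a nonempty set on which at least $s$ of the orders are monotone, or 0 if there is no such set. Then $f(0)=n$ and $f(r+1)=0$. We claim that
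$$f(s)\le2+r\,f(s+1)^2.$$
This bounds $n$ in terms of $r$, as required.

Assume $f(s)\ge3$, and let $X$ attain $f(s)$. Put $a=\min X$, $b=\max X$ and $B=[a]\cup\{b\}$. For each $x\in X\setminus\{a,b\}$, one of the at most $r$ orders containing $B$ has $\{x\}>B$.

Such an order is not monotone on $X$, since otherwise $\{x\}$ would lie below $\{a\}$ or $\{b\}$, and hence below $B$. So any subset of $X$ on which it is monotone has at least $s+1$ monotone orders, and has size at most $f(s+1)$. By Lemma B, the order contains at most $f(s+1)^2$ singletons from $X$. Summing over these at most $r$ orders proves the claim. ∎

This completes the proof of the Theorem.

## 5. Two questions of Knauer and Trotter

In [5, Section 9], Knauer and Trotter suggest that $\dim P(k,n)$ is at least a constant times $2^k\log n$, and that $\operatorname{fdim}P(k,n)\to2^{k+1}$ as $n\to\infty$. Both questions are answered by biasing the coin, as is standard for cover-free families.

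**Proposition.** *Let $c_k=(k+1)^{k+1}/k^k$, so that $c_k<e(k+1)$. Then*
$$\dim P(k,n)\le\lceil e(k+1)^2\ln n\rceil,\qquad \operatorname{fdim}P(k,n)<c_k,\qquad\lim_{n\to\infty}\operatorname{fdim}P(k,n)=c_k.$$

Thus the first suggestion fails for every absolute constant. The second holds for $k=1$ and fails for every $k\ge2$. The limit $c_1=4$ parallels the result of Trotter and Winkler [8] for interval orders.

*Proof.* The function $p^k(1-p)$ on $[0,1]$ has its unique maximum $1/c_k$ at $p=k/(k+1)$. With this $p$, the two upper bounds follow from $(**)$.

For the limit we use a standard mean-square density argument. Let $h\ge1$ and $n\ge(k+1)^h$. Split $[(k+1)^h]$ into $k+1$ equal intervals, and repeat in each interval, down to depth $h$. Choose $d\in\{0,\dots,h-1\}$ uniformly, and then a uniform interval $I$ of depth $d$. Choose independent uniform points $x_0<\dots<x_k$, one in each child of $I$. The set
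$$B=[x_0-1]\cup\{x_1,\dots,x_k\}$$
belongs to $P$ and is incomparable with $\{x_0\}$.

Fix a linear extension $L$, and let $W=\{j:\{j\}<[j-1]\text{ in }L\}$. Suppose $\{x_0\}>B$ in $L$. Then $x_0\notin W$, since $[x_0-1]\subseteq B$. For $u\ge1$ we have $x_u\in W$, since $\{x_u\}\le B<\{x_0\}\le[x_u-1]$. Let $p$ be the density of $W$ in $I$, and let $p_0,\dots,p_k$ be its densities in the children. Then
$$\Pr(\{x_0\}>B\text{ in }L)\le\mathbb E\,[(1-p_0)p_1\cdots p_k]\le\frac1{c_k}+\mathbb E\sum_{u=0}^k|p_u-p|.$$

Let $m_d\in[0,1]$ be the mean squared density of $W$ over the intervals of depth $d$. Since $p$ is the average of the $p_u$,
$$\mathbb E\,\frac1{k+1}\sum_{u=0}^k(p_u-p)^2=\frac1h\sum_{d=0}^{h-1}(m_{d+1}-m_d)\le\frac1h.$$
By Cauchy–Schwarz, every $L$ has $\{x_0\}>B$ with probability at most $1/c_k+(k+1)/\sqrt h$. Averaging the constraint that defines fractional dimension over the random pair $(\{x_0\},B)$ gives
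$$\operatorname{fdim}P(k,n)\ge\Big(\frac1{c_k}+\frac{k+1}{\sqrt h}\Big)^{-1}.$$
Letting $h\to\infty$ finishes the proof. ∎

## References

[1] F. Barrera-Cruz, T. Prag, H. C. Smith, L. Taylor and W. T. Trotter, *Comparing Dushnik–Miller dimension, Boolean dimension and local dimension*, Order 37 (2020); arXiv:1710.09467.

[2] J. E. Beagley and W. Morris, *Chromatic numbers of copoint graphs of convex geometries*, Discrete Math. 331 (2014).

[3] P. Erdős and A. Hajnal, *On chromatic number of infinite graphs*, in Theory of Graphs (Tihany, 1966), Academic Press, 1968.

[4] P. Erdős and G. Szekeres, *A combinatorial problem in geometry*, Compositio Math. 2 (1935), 463–470.

[5] K. Knauer and W. T. Trotter, *Concepts of dimension for convex geometries*, arXiv:2303.08945.

[6] D. Lewis, *The local dimension of suborders of the Boolean lattice*, arXiv:2001.08628.

[7] J. Spencer, *Minimal scrambling sets of simple orders*, Acta Math. Acad. Sci. Hungar. 22 (1971).

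[8] W. T. Trotter and P. Winkler, *Ramsey theory and sequences of random variables*, Combin. Probab. Comput. 7 (1998).
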